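\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\title{Complete conformal metrics with constant $Q$-curvature on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{open}{Open Question}

\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\setminus}
\newcommand{\LL}{\mathcal{L}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
We prove that every conformal class on a non-compact manifold of even dimension $2m\geq 4$ contains a complete metric with constant $Q$-curvature, namely with $Q\equiv 0$. No assumption is made on the topology or on the geometry at infinity. The corresponding statement for the scalar curvature is false. Every such class also contains complete metrics with $(-1)^mQ\leq -1$, whereas on $\R{2m}$ no conformal metric with $(-1)^mQ\geq 1$ is complete. Hence $\R{2m}$ carries a complete conformal metric with $Q\geq 1$ if and only if $m$ is odd and $m\geq 3$, and one with $Q\leq -1$ if and only if $m$ is even.
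\end{abstract}

\section{Introduction and statement of the main theorems}

Let $(M,g)$ be a smooth connected Riemannian manifold without boundary, of even dimension $n=2m$. For a constant $Q\in\R{}$ we look at the equation
\begin{equation}\label{eq0}
P_gu+Q_g=Qe^{nu}\quad\textrm{on }M,
\end{equation}
where $P_g=(-\Delta_g)^m+\ldots$ is the critical GJMS operator \cite{GJMS} and $Q_g$ is Branson's $Q$-curvature \cite{bra}. The metric $g_u:=e^{2u}g$ has $Q$-curvature
$$Q_{g_u}=e^{-nu}(P_gu+Q_g),$$
so \eqref{eq0} says that $Q_{g_u}\equiv Q$. For $m=1$ this is the Gauss curvature. The unit sphere has $Q=(n-1)!$ and hyperbolic space has $Q=(-1)^m(n-1)!$.

On $\R{2m}$ the equation reads $(-\Delta)^mu=Qe^{2mu}$. Its solutions of finite volume were described by C.-S. Lin \cite{lin} and L. Martinazzi \cite{mar} for $Q>0$, and by Martinazzi \cite{mar2} for $Q\leq0$; see also \cite{HM}. The main discovery of \cite{mar2} is that solutions with $Q<0$, which are impossible in the plane, do exist for $m\geq 2$. None of these finite-volume metrics is complete, since each has a ray of finite length.

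On a non-compact manifold, however, the uniformization problem asks for a solution of \eqref{eq0} such that
\begin{equation}\label{compl}
(M,g_u)\textrm{ is complete.}
\end{equation}
Our first theorem, with $f\equiv0$, solves this problem in every conformal class.

\begin{trm}\label{flat} Let $M$ be non-compact, $m\geq2$ and $f\in C^\infty(M)$. Then
\begin{equation}\label{lin}
P_gu+Q_g=f\quad\textrm{on }M
\end{equation}
has smooth solutions, and those for which $g_u$ is complete form a dense $G_\delta$ subset of the set of all smooth solutions, in the $C^\infty_{\rm loc}$ topology. In particular the conformal class of $g$ contains a complete metric with $Q\equiv0$.
\end{trm}

In dimension $2$ this fails already for the disk. In higher dimension the Yamabe problem on open manifolds is not always solvable: Z. Jin \cite{jin} found conformal classes containing no complete metric of constant scalar curvature, whatever the constant.

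Next we ask whether the curvature of a complete metric can stay away from zero. For one sign, which depends on the parity of $m$, there is again no obstruction.

\begin{trm}\label{sign} Let $M$ be non-compact, $m\geq2$, and let $f$ be a continuous function on $M$. Then there is $u\in C^\infty(M)$ such that $g_u$ is complete and
$$(-1)^mQ_{g_u}<-f\quad\textrm{on }M.$$
\end{trm}

Thus in dimensions $6,10,14,\ldots$ every open manifold has, in each conformal class, a complete metric whose $Q$-curvature exceeds that of the unit sphere. No theorem of Bonnet--Myers type can hold there. The other sign, that of hyperbolic space, is obstructed on $\R{2m}$.

\begin{trm}\label{rigid} Let $m\geq 2$ and let $u\in C^\infty(\R{2m})$ satisfy $\Delta^mu\geq e^{2mu}$, i.e. $(-1)^mQ_{g_u}\geq1$. Then
\begin{equation}\label{rays}
\int_{\R{2m}\bs B_1}\frac{e^{u(x)}}{|x|^{2m-1}}dx<+\infty.
\end{equation}
Hence almost every ray from the origin has finite length, and $g_u$ is not complete.
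\end{trm}

Nothing is assumed here on the volume, the total curvature or the growth of $u$. In particular, $\R{4}$ has no complete conformal metric with $Q\equiv6$. For $m=1$ both signs are excluded, by the Bonnet--Myers theorem and by \cite{sat}. Therefore:

\begin{cor} There is a complete conformal metric on $\R{2m}$ with $Q\geq1$ if and only if $m$ is odd and $m\geq3$. There is one with $Q\leq-1$ if and only if $m$ is even.
\end{cor}

Theorem \ref{sign} gives only an inequality. We do not decide whether a \emph{non-zero constant} with $(-1)^mQ<0$ is always attained by a complete metric; see Section \ref{secopen}.

\medskip

On closed manifolds, \eqref{eq0} was solved by Chang--Yang \cite{CY}, Brendle \cite{bre}, Djadli--Malchiodi \cite{DM} and Ndiaye \cite{ndi}, under conditions on $\ker P_g$ and on the total $Q$-curvature. On open manifolds, the constructions of complete metrics with constant $Q$-curvature that we know rely on a special structure at infinity. They concern hyperbolic or nearly hyperbolic backgrounds \cite{GOR,gli}, or complements of special singular sets \cite{BPS,HS}; several of them treat the fourth-order $Q$-curvature in dimension at least $5$. We know of no earlier existence theorem for arbitrary open manifolds.

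Restrictions on complete metrics were found by Chang, Qing and Yang \cite{CQY1,CQY2}, who assumed that $Q$ is integrable and imposed conditions on the scalar curvature. Theorem \ref{flat} shows that integrability alone restricts nothing. For instance, the unit ball carries a complete conformal metric with $Q\equiv0$, and any real number is the total $Q$-curvature of some complete conformal metric on it. M. Li \cite{mli} proved a Bonnet--Myers theorem for conformal metrics on $\R{2m}$ with finite total $Q$-curvature. Corollary 4 determines exactly when the finiteness assumption can be dropped from a statement of this kind.

\medskip

The main tool is a quantitative failure of the maximum principle (Proposition \ref{wall}). For $m\geq2$ there are solutions of $P_gh=0$ which are arbitrarily small on a given compact set and at least $1$ on a closed, finely corrugated shell around it. Obtaining completeness from Runge approximation is an idea of Jorge--Xavier \cite{JX} and Nadirashvili \cite{nad}; see also Globevnik \cite{glo}. Their barriers are labyrinths with openings. Ours have to be closed, since we have no lower bound for the metric between them.

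Runge approximation requires unique continuation. This does not follow from ellipticity for operators of higher order \cite{pli}, so we also prove:

\begin{trm}\label{ucp} If $P_gu=0$ in a connected open set $\Omega$ and $u$ vanishes on a non-empty open subset, then $u\equiv0$ in $\Omega$.
\end{trm}

Section \ref{secucp} is devoted to Theorem \ref{ucp}. Theorems \ref{flat}, \ref{sign} and \ref{rigid} are then proved in this order, one per section, and we end with some open questions. We write $P=P_g$ and
$$\LL:=(-1)^mP=\Delta_g^m+\textrm{terms of lower order}.$$
The operator $P$ has real coefficients and is formally self-adjoint \cite{GZ}. The positive constants $c$ and $C$ may differ at each occurrence.

\section{Proof of Theorem \ref{ucp}}\label{secucp}

We first turn $Pu=0$ into a triangular system of second order. Let
$$g_+=r^{-2}(dr^2+g_r),\qquad g_r=g+r^2g_{(2)}+\ldots+r^{n-2}g_{(n-2)},$$
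be the truncated Poincar\'e metric associated with $g$. By Graham--Zworski \cite[Section 4]{GZ}, there is a unique $U=\sum_{j=0}^{m-1}u_jr^{2j}$ with $u_0=u$ and $\Delta_{g_+}U=O(r^n)$. The coefficient of $r^n$ in $\Delta_{g_+}U$ is a non-zero constant times $Pu$. Now
$$\Delta_{g_+}=r^2\partial_r^2-(n-1)r\partial_r+r^2\big(\partial_r\log\sqrt{\det g_r}\big)\partial_r+r^2\Delta_{g_r}.$$
Suppose that $Pu=0$ and put $u_m:=0$. Comparing the coefficients of $r^{2j+2}$ gives
\begin{equation}\label{sys}
\Delta_gu_j=(2j+2)(n-2j-2)u_{j+1}+b_ju_j+\sum_{i<j}S_{ij}u_i,\qquad 0\leq j\leq m-1.
\end{equation}
Here the $b_j$ are smooth functions and the $S_{ij}$ are differential operators of order at most $2$. In particular $\supp u_j\subset\supp u$.

Assume that $u\not\equiv 0$. There is then a small geodesic ball, disjoint from $\supp u$, whose boundary contains a point $z\in\supp u$. Let $x_0$ be its center and put
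$$\psi:=-\dist(\cdot,x_0)-\dist(\cdot,z)^2.$$
Then $d\psi(z)\neq0$, and $\psi<\psi(z)$ on $\supp u\bs\{z\}$. Fix $\lambda$ large and let $\phi:=e^{\lambda\psi}$. H\"ormander's Carleman estimate \cite[Theorem 8.3.1]{hor} states that for $w$ supported in a small neighborhood of $z$, and $\tau$ large,
$$X(w):=\sum_{l=0}^2\tau^{3/2-l}\|e^{\tau\phi}\nabla^lw\|_{L^2}\leq C\|e^{\tau\phi}\Delta_gw\|_{L^2}.$$
Take a cut-off function $\chi$ supported in this neighborhood and equal to $1$ near $z$, and set $X_j:=X(\chi u_j)$. There is $\sigma>0$ such that $\phi\leq\phi(z)-\sigma$ on $\supp\nabla\chi\cap\supp u$. Hence \eqref{sys} yields
$$X_j\leq C\Big(\tau^{-3/2}(X_{j+1}+X_j)+\tau^{1/2}\sum_{i<j}X_i+e^{\tau(\phi(z)-\sigma)}\Big),\qquad X_m=0.$$
Multiplying by $\tau^{-j}$ and adding, we find that $S:=\sum_j\tau^{-j}X_j$ satisfies
$$S\leq C\tau^{-1/2}S+Ce^{\tau(\phi(z)-\sigma)}.$$
Thus $X_0\leq Ce^{\tau(\phi(z)-\sigma)}$ for large $\tau$. Letting $\tau\to\infty$ we see that $u$ vanishes near $z$, a contradiction. \hfill$\square$

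\medskip

Since $P$ is formally self-adjoint, Theorem \ref{ucp} allows us to apply the following classical result to it.

\begin{trm}[Malgrange {\cite[Chapter III]{mal}}, Lax \cite{lax}]\label{runge} Let $P$ be an elliptic operator with smooth coefficients on a connected non-compact manifold $M$. Assume that its formal adjoint has the unique continuation property of Theorem \ref{ucp}. Then:
\begin{enumerate}
\item[(i)] $P:C^\infty(M)\to C^\infty(M)$ is onto.
\item[(ii)] If $U$ is open and $M\bs U$ has no compact component, every solution of $Ph=0$ in $U$ is a limit in $C^\infty_{\rm loc}(U)$ of solutions defined on $M$.
\end{enumerate}
\end{trm}

By (i) and the open mapping theorem, for every compact set $K$ and every $r\in\mathbb N$ there are $r'$ and $C$ with the following property. For each $e\in C_c^\infty(M)$ we can find $v\in C^\infty(M)$ such that
\begin{equation}\label{inv}
Pv=e,\qquad \|v\|_{C^r(K)}\leq C\|e\|_{C^{r'}(M)}.
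\end{equation}

\section{Proof of Theorem \ref{flat}}

In this section and in the next, $M$ is non-compact and $m\geq2$. A \emph{region} is a compact domain $D\subset M$ with smooth boundary, not necessarily connected, such that no component of $M\bs D$ is relatively compact. We write $D\Subset D'$ for $D\subset\interior D'$. Every compact set lies in the interior of a region: take a regular sublevel set of a proper smooth function and fill in its holes. Moving the boundary of a region within a collar gives again a region.

\begin{prop}\label{wall} Let $D_1$ be a region, $K\Subset D_1$ a compact set and $r\in\mathbb N$. For all large $k$ there are regions $E_k'$, $E_k$ with $K\Subset E'_k\Subset E_k\Subset D_1$ and a function $h_k\in C^\infty(M)$ such that $Ph_k=0$ and
$$\|h_k\|_{C^r(K)}\leq\frac Ck,\qquad h_k\geq1\ \textrm{ on }E_k\bs\interior E_k',\qquad \dist_g(E_k',M\bs E_k)\geq\frac ck.$$
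The constants $c$ and $C$ do not depend on $k$.
\end{prop}

The model is the function
$$H(\theta,t)=-\tfrac12e^{-2t}\cos2\theta+\delta^{-1}te^{-t}\cos\theta .$$
It is biharmonic in the plane and decays as $t\to+\infty$, yet it equals $\frac12+O(\delta)$ along the whole curve $t=\delta\cos\theta$.

To transplant it, choose a region $D$ with $K\Subset D\Subset D_1$ and let $\Sigma:=\partial D$. Let $y$ be the signed distance from $\Sigma$, positive in $D$. We identify a collar of $\Sigma$, contained in $\interior D_1\bs K$, with $\Sigma\times[-y_0,y_0]$, and we write $t:=ky$. The next lemma is a standard boundary layer expansion.

\begin{lemma}\label{wave} Let $\varphi,a,b\in C^\infty(\Sigma)$ be real, with $a$ and $b$ supported in $\{d\varphi\neq0\}$, and let $\kappa:=|d\varphi|$. For every $N$ there are real smooth functions $w_k$ on the collar such that, as $k\to\infty$,
\begin{align*}
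&w_k=(a+bt)e^{-\kappa t}\cos k\varphi+O(k^{-1})\quad\textrm{uniformly for }|t|\leq2,\\
&\|Pw_k\|_{C^N(\{t\geq-2\})}+\|w_k\|_{C^N(\{y\geq y_0/2\})}=O(k^{-N}).
\end{align*}
\end{lemma}

\begin{proof} Let $\mathcal R$ be the space of polynomials in $t$ whose coefficients are smooth complex functions on $\Sigma$ supported in $\supp a\cup\supp b$. On this set $\kappa$ is smooth and bounded below by a positive constant. Expand the coefficients of $\LL$ in powers of $y=t/k$. For $p\in\mathcal R$ and any $J$ we obtain
$$\LL\big(e^{ik\varphi-\kappa t}p\big)=k^ne^{ik\varphi-\kappa t}\Big(\sum_{l=0}^Jk^{-l}T_lp+k^{-J-1}R\Big).$$
The $T_l$ are linear maps of $\mathcal R$ into itself, independent of $k$. The remainder $R$ and each of its derivatives in the variables of $\Sigma$ and $t$ are bounded by a power of $2+|t|$, uniformly in $k$. The principal symbol gives
$$T_0=\big((\partial_t-\kappa)^2-\kappa^2\big)^m=\partial_t^m(\partial_t-2\kappa)^m.$$
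This operator maps $\mathcal R$ onto itself. Since $m\geq2$, it annihilates $p_0:=a+bt$. Choose $p_1,\ldots,p_J\in\mathcal R$ recursively with $T_0p_l=-\sum_{j<l}T_{l-j}p_j$, and set
$$w_k:={\rm Re}\Big(e^{ik\varphi-\kappa t}\sum_{j=0}^Jk^{-j}p_j\Big).$$
The $C^N$ norm of $Pw_k$ on $\{t\geq-2\}$ is $O(k^{n+N-J-1})$, so it suffices to take $J=n+2N$. For $y\geq y_0/2$ all derivatives of $w_k$ are exponentially small.
\end{proof}

\noindent\emph{Proof of Proposition \ref{wall}.} Using coordinate charts, choose finitely many $\chi_i,\varphi_i\in C^\infty(\Sigma)$ with $\sum_i\chi_i^2=1$ and $d\varphi_i\neq0$ on $\supp\chi_i$. After replacing $\varphi_i$ by $L^i\varphi_i$, with $L$ large, we also have
$$d(\varphi_i\pm\varphi_j)\neq0\quad\textrm{on }\supp\chi_i\cap\supp\chi_j,\quad i\neq j.$$
Let $F:=\sum_i\chi_i\cos k\varphi_i$. Then
\begin{align*}
\frac12-F^2&=-\frac12\sum_i\chi_i^2\cos2k\varphi_i-\sum_{i<j}\chi_i\chi_j\big(\cos k(\varphi_i+\varphi_j)+\cos k(\varphi_i-\varphi_j)\big)\\
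&=:\sum_\nu a_\nu\cos k\psi_\nu .
\end{align*}
This is a finite sum, $a_\nu$ and $\psi_\nu$ do not depend on $k$, and $d\psi_\nu\neq0$ on $\supp a_\nu$. For a small $\delta>0$ put
$$H_k^0:=\sum_\nu a_\nu e^{-|d\psi_\nu|t}\cos k\psi_\nu+\frac t\delta\sum_i\chi_ie^{-|d\varphi_i|t}\cos k\varphi_i,$$
and consider the shell $W_k:=\{|t-\delta F|\leq\delta^2\}$. On $W_k$ we have $t=O(\delta)$ and $t/\delta=F+O(\delta)$, uniformly in $k$. Therefore
$$H^0_k=\frac12-F^2+F^2+O(\delta)=\frac12+O(\delta)\quad\textrm{on }W_k.$$
We fix $\delta$ so that $H_k^0\geq\frac13$ and $|t|\leq1$ on $W_k$.

Let $E_k'\Subset E_k$ be the regions obtained by moving $\partial D$ to the graphs $t=\delta F+\delta^2$ and $t=\delta F-\delta^2$ respectively. Then $W_k=E_k\bs\interior E_k'$. Since $|\nabla(t-\delta F)|\leq Ck$, we have $\dist_g(E_k',M\bs E_k)\geq c/k$.

It remains to replace $H_k^0$ by an exact solution. Let $r'$ be given by \eqref{inv} for the compact set $D_1$. Apply Lemma \ref{wave} with $N=r'+n$ to each term of $H_k^0$ and add the results. Multiply the sum by a fixed function of $y$ which equals $1$ for $y\leq y_0/2$ and vanishes near $y_0$, and extend it by zero to the rest of $D$. The resulting function $H_k$ vanishes on $K$ and equals $H_k^0+O(1/k)$ on $W_k$.

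Now multiply $PH_k$ by a fixed function of $t$ which equals $1$ for $t\geq-\frac32$ and vanishes for $t\leq-\frac74$. Extending by zero, we get $e_k\in C_c^\infty(M)$ with
$$\|e_k\|_{C^{r'}(M)}=O(k^{r'-N})=O(1/k).$$
By \eqref{inv} there is $v_k$ with $Pv_k=e_k$ and $\|v_k\|_{C^r(D_1)}=O(1/k)$. Then $P(H_k-v_k)=0$ in the interior of the region $D\cup\{t\geq-\frac32\}$, which contains $E_k$. By Theorem \ref{runge} (ii), we can approximate $H_k-v_k$ within $1/k$ in $C^r(E_k)$ by a solution defined on $M$. Four times this solution is the required $h_k$. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{flat}.} By Theorem \ref{runge} (i), the solutions of \eqref{lin} form a non-empty closed affine subspace $\mathcal S$ of the Fr\'echet space $C^\infty(M)$. Fix $x_0\in M$ and let
$$\mathcal O_l:=\{u\in\mathcal S:\ \dist_{g_u}(x_0,M\bs D)>l\textrm{ for some region }D\}.$$
The distance in question depends only on $u|_D$, so $\mathcal O_l$ is open. By the Hopf--Rinow theorem, $g_u$ is complete if and only if $u\in\bigcap_{l\in\mathbb N}\mathcal O_l$. In view of Baire's theorem we only have to show that each $\mathcal O_l$ is dense.

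Let $u\in\mathcal S$, a compact set $K\ni x_0$ and $r\in\mathbb N$ be given. Choose a region $D_1$ with $K\Subset D_1$, take $h_k$ from Proposition \ref{wall}, and set
$$u_k:=u+2(\log k)h_k\in\mathcal S.$$
Then $u_k\to u$ in $C^r(K)$. Every curve from $x_0$ to $M\bs D_1$ has a subarc in $E_k\bs\interior E_k'$ of $g$-length at least $c/k$. On this subarc $e^{u_k}\geq k^2\min_{D_1}e^u$. Hence the $g_{u_k}$-length of the curve is at least $ck\min_{D_1}e^u$, and $u_k\in\mathcal O_l$ for large $k$. \hfill$\square$

\section{Proof of Theorem \ref{sign}}

We may assume that $f$ is smooth and positive. Put $q:=(-1)^mQ_g$. We call $u$ \emph{admissible} on a set if
\begin{equation}\label{adm}
\LL u+q+fe^{nu}<0
\end{equation}
there. This is the inequality $(-1)^mQ_{g_u}<-f$.

The previous argument does not apply, because $u_k$ is very large at places which we do not control. Instead we shall build the metric outwards. The first lemma continues an admissible function beyond a region. It adapts a familiar construction of subharmonic exhaustion functions; compare \cite{GW}.

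\begin{lemma}\label{lower} Let $D$ be a region, possibly empty, and let $K$ be compact. There is $\Phi\in C^\infty(M)$ such that $\Phi=0$ on $D$, while $\Phi>0$ and $\LL\Phi>0$ on $K\bs D$. If $u\in C^\infty(M)$ is admissible on $D$, then $u-A\Phi$ is admissible on $D\cup K$ for all large $A$.
\end{lemma}

\begin{proof} Choose $\psi\in C^\infty(M)$ with $D=\{\psi\leq0\}$, with $d\psi\neq0$ on $\partial D$, and with only non-degenerate critical points outside $D$. Finitely many of these lie in $K$. Since $D$ is a region, we can join them to points outside $K$ by disjoint arcs in $M\bs D$ which avoid the other critical points. Compose $\psi$ with a diffeomorphism supported near these arcs which moves the critical points out of $K$. We may thus assume that $d\psi\neq0$ on $K\bs\interior D$.

Outside $D$ let $\sigma:=\psi-1/\psi$ and $\omega:=1+\psi^{-2}$. On $K\bs D$ we have $|\nabla\sigma|\geq c\omega$ and $|\nabla^j\sigma|\leq C\omega^j$ for $1\leq j\leq n$. Hence
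$$\LL e^{\lambda\sigma}=e^{\lambda\sigma}\big(\lambda^n|\nabla\sigma|^n+O(\lambda^{n-1}\omega^n)\big)>0$$
for large $\lambda$. Take $\Phi:=e^{\lambda\sigma}$, extended by zero to $D$; this function is smooth.

For the last claim, $u$ is admissible on an open neighborhood $U$ of $D$, and subtracting $A\Phi$ preserves \eqref{adm} on $U\cap(D\cup K)$. On the compact set $K\bs U$ we have $\LL\Phi\geq c$ and $\Phi>0$, so \eqref{adm} holds for large $A$.
\end{proof}

The next lemma has no analogue for $m=1$: a superharmonic function which vanishes on the boundary cannot be negative inside.

\begin{lemma}\label{beta} Let $D\Subset D_1$ be non-empty regions. There are a region $E$ with $D\Subset E\Subset D_1$ and a smooth function $\beta$, defined near $E$, such that $\LL\beta\leq0$ and
$$\beta=0\ \textrm{ on }D,\qquad\beta\leq0\ \textrm{ on }E,\qquad\beta=0,\ \nabla\beta\neq0\ \textrm{ on }\partial E.$$
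\end{lemma}

\begin{proof} \emph{Step 1.} Take a region $K$ with $D\Subset K\Subset D_1$. Let $\chi$ be a smooth function which vanishes near $D$ and equals $1$ near $M\bs\interior K$. Let $\Phi$ be given by Lemma \ref{lower} for $D$ and the compact set $D_1$, normalized so that $\Phi<\frac12$ on $D_1$. Let $h_k$ and $E_k$ be given by Proposition \ref{wall} with $r=n$.

On the compact set $K\cap\supp\chi$ both $\Phi$ and $\LL\Phi$ are bounded below by a positive constant, while $\chi h_k\to0$ in $C^n$. Outside $K$ we have $\LL(\chi h_k)=0$. We can therefore fix $k$ so that, for every $\sigma\in(1,2)$, the function $\beta_0:=\chi h_k-\sigma\Phi$ satisfies
$$\beta_0=0\textrm{ on }D,\quad\beta_0<0\textrm{ on }K\bs D,\quad\beta_0>0\textrm{ on }\partial E_k,\quad\LL\beta_0<0\textrm{ on }D_1\bs D.$$
By Sard's theorem we can choose $\sigma$ to be a regular value of $h_k/\Phi$ on $\interior D_1\bs K$. Then $0$ is a regular value of $\beta_0$ on this set, and $E_k\cap\{\beta_0>0\}$ has finitely many components.

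\smallskip

\emph{Step 2.} The set $E_k\cap\{\beta_0\leq0\}$ may have holes. We connect them to the outside by thin tubes. Since $K$ is a region and $n\geq4$, there is a finite disjoint union $\gamma$ of smooth embedded circles in $\interior D_1\bs K$ such that:
\begin{itemize}
\item $\gamma$ is transversal to $\{\beta_0=0\}$;
\item $\gamma$ meets every component of $E_k\cap\{\beta_0>0\}$;
\item each circle meets $M\bs E_k$.
\end{itemize}
Let $\varrho:=\dist_g(\cdot,\gamma)$ and $b:=n-\frac72>0$. The curve $\gamma$ has codimension $n-1$, so in Fermi coordinates we find
$$\LL\varrho^{-b}=\prod_{j=0}^{m-1}(b+2j)\big(2j-\tfrac12\big)\,\varrho^{-b-n}+O(\varrho^{-b-n+1}).$$
Exactly one factor of the product is negative. Hence $\LL\varrho^{-b}<0$ near $\gamma$.

Let $\Gamma\geq0$ be smooth outside $\gamma$, equal to $\varrho^{-b}$ near $\gamma$, and supported in a compact subset of $\interior D_1\bs K$. Then $\LL\Gamma$ is bounded from above. Thus, for small $\ve>0$, the function
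$$\beta:=\beta_0+\ve\Gamma$$
satisfies $\LL\beta\leq0$ on $D_1\bs\gamma$.

We claim that, for small $\ve$,
\begin{equation}\label{nocrit}
\nabla\beta\neq0\quad\textrm{at every point of }E_k\bs(K\cup\gamma)\textrm{ where }\beta_0\leq0\leq\beta.
\end{equation}
Otherwise, along a sequence $\ve\to0$, we have critical points $x_\ve\to x$ of this kind. If $x\notin\gamma$, then $\beta_0(x)=0$ and $\nabla\beta_0(x)=0$, which Step 1 excludes. If $x\in\gamma$, then
$$\nabla\beta_0=\ve b\varrho^{-b-1}\nabla\varrho\quad\textrm{at }x_\ve.$$
It follows that $\nabla\beta_0(x)$ is orthogonal to $\gamma$. It also follows that $0\leq-\beta_0\leq\ve\varrho^{-b}\leq C\varrho$ at $x_\ve$, so $\beta_0(x)=0$. This contradicts transversality and proves \eqref{nocrit}.

\smallskip

\emph{Step 3.} Define $E:=\{x\in E_k\bs\gamma:\beta(x)\leq0\}$. This set is compact, and $K\Subset E\Subset E_k$. By \eqref{nocrit} it has smooth boundary, on which $\beta=0$ and $\nabla\beta\neq0$.

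To see that $E$ is a region, let $O$ be a component of $M\bs E$. Suppose that $O\subset E_k\bs\gamma$. Then $\beta$ attains a positive maximum inside $O$, and by \eqref{nocrit} we have $\beta_0>0$ at that point. Since $\beta\geq\beta_0$, the set $O$ contains a whole component of $E_k\cap\{\beta_0>0\}$. Hence it meets $\gamma$, a contradiction.

So $O$ meets $\gamma$ or $M\bs E_k$. Each circle of $\gamma$ lies in $M\bs E$ and meets $M\bs E_k$. In both cases, therefore, $O$ contains a component of $M\bs E_k$ and is not relatively compact.
\end{proof}

We now place a layer along $\partial E$ whose width, in the new metric, is bounded below independently of $u$.

\begin{lemma}\label{layer} Let $D\Subset D_1$ be non-empty regions, and let $u\in C^\infty(M)$ be admissible on $D_1$. There are a region $D'$ with $D\Subset D'\Subset D_1$ and a function $\tilde u\in C^\infty(M)$, admissible on $D_1$ and equal to $u$ on $D$, such that
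$$\dist_{g_{\tilde u}}(D,M\bs D')\geq\frac1{2e^2}\big(\max_{D_1}f\big)^{-1/n}.$$
\end{lemma}

\begin{proof} Take $E$ and $\beta$ from Lemma \ref{beta}. For small $\eta>0$ there is a collar
$$N\cong\partial E\times[-\eta,\eta],\qquad N\subset\interior D_1\bs D,$$
on which $\beta$ is the second coordinate and $\LL\beta\leq 0$. Let $D':=E\cup N$. For a large constant $A$ define on $N$
$$z:=u+A\beta+\log\frac{f^{1/n}}{A|\nabla\beta|},\qquad Z:=\zeta(\beta)e^{nz}.$$
Here $0\leq \zeta\leq 1$ is smooth, vanishes near $-\eta$ and equals $1$ on $[-\frac\eta2,\eta]$. Extend $Z$ by zero to $D'$ and set
$$\tilde u:=u+A\beta-Z.$$

On $N\cap\{\beta\geq-\frac\eta2\}$ we have, for large $A$,
$$\LL Z=e^{nz}\big((nA|\nabla\beta|)^n+O(A^{n-1})\big)\geq(A|\nabla\beta|)^ne^{nz}=fe^{n(u+A\beta)}\geq fe^{n\tilde u}.$$
Hence $\LL\tilde u+q+fe^{n\tilde u}\leq\LL u+q<0$ there. On the rest of $D'$ we have $\tilde u\leq u$ and $\LL\tilde u\leq\LL u+Ce^{-nA\eta/2}$. Since \eqref{adm} is a strict inequality on a compact set, $\tilde u$ is admissible on all of $D'$ for large $A$.

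For large $A$ we also have $z<-1$ where $\beta\leq-\frac\eta2$, and $z>0$ where $\beta\geq\frac\eta2$. Moreover $|\nabla z|\leq2A|\nabla\beta|$ on $N$. Every curve from $D$ to $M\bs D'$ therefore has a subarc in $N$ along which $z$ goes from $-1$ to $0$, staying in $[-1,0]$. On this subarc
$$e^{\tilde u}=A|\nabla\beta|f^{-1/n}\exp(z-e^{nz})\geq\frac1{2e^2}f^{-1/n}|\nabla z|.$$
This gives the bound on the distance. Finally, extend $\tilde u$ smoothly to $M$ and use Lemma \ref{lower} to make it admissible on $D_1$ without changing it on $D'$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{sign}.} Let $D_1\Subset D_2\Subset\ldots$ be non-empty regions exhausting $M$. By Lemma \ref{lower} with $D=\emptyset$, there is $u_1\in C^\infty(M)$ admissible on $D_1$.

Suppose that $u_j$ is admissible on $D_j$. By Lemma \ref{lower} we can make it admissible on $D_{j+1}$ without changing it on $D_j$. We then apply Lemma \ref{layer} repeatedly inside $D_{j+1}$. We start from $D=D_j$, and at each further step we take as $D$ the region $D'$ produced by the previous one. The layers already built are left unchanged, and each new layer adds at least $(2e^2)^{-1}(\max_{D_{j+1}}f)^{-1/n}$ to the distance. After finitely many steps we obtain $u_{j+1}$, admissible on $D_{j+1}$, with
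$$u_{j+1}=u_j\textrm{ on }D_j,\qquad\dist_{g_{u_{j+1}}}(D_j,M\bs D_{j+1})\geq1.$$
The limit $u:=\lim u_j$ is smooth and admissible on $M$. Every divergent curve has infinite $g_u$-length, so $g_u$ is complete. \hfill$\square$

\section{The case $(-1)^mQ>0$ on $\R{2m}$}

In this section we prove Theorem \ref{rigid}. Set $\mu:=\Delta^mu\geq e^{nu}$, and let $\bar u(r)$, $\bar\mu(r)$ denote the averages over $\partial B_r$. Define
$$V(t):=\bar u(e^t)+t,\qquad w(t):=e^{nt}\bar\mu(e^t),\qquad a(t):=-V(t).$$
Writing $\Delta^m$ in the variable $t=\log|x|$ and using Jensen's inequality, we get
\begin{equation}\label{ode}
\mathcal PV=w\geq e^{nV},\qquad\mathcal P:=\partial_t^2\prod_{j=1}^{m-1}(\partial_t^2-4j^2).
\end{equation}
Moreover $V(t)=t+O(1)$ and $V'(t)\to1$ as $t\to-\infty$.

\begin{lemma}\label{mean} For large $t$ the function $a$ is increasing and satisfies $a(t)\geq ct$ and $a(t+1)\leq Ca(t)$. Moreover at least one of the following holds:
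\begin{enumerate}
\item[(i)] $a(t)\geq e^t$ for all large $t$;
\item[(ii)] $a$ is convex, and $\int_{B_{e^t}}\mu\,dx\leq C(1+a'(t))$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof} The operator $\mathcal P$ is a product of real factors of first order, and $\mathcal PV>0$. By Rolle's theorem $V'$ has finitely many zeros, so $V$ is eventually monotone.

Suppose that $V$ is bounded from below on $[0,\infty)$. Then $e^{nV}\geq c(1+V^2)$ there. We use the test function method of \cite{MP}. Let $\phi(t):=\eta(t/R)^{2n}$, with $0\leq\eta\in C_c^\infty((1,2))$ and $\eta\not\equiv 0$. For $R\geq1$ we have $|\mathcal P\phi|\leq CR^{-2}\phi^{1/2}$, and \eqref{ode} gives
$$\int(1+V^2)\phi\,dt\leq CR^{-3/2}\Big(\int V^2\phi\,dt\Big)^{1/2}.$$
Hence $\int\phi\,dt\leq CR^{-3}$, which is absurd for large $R$. So $a$ eventually increases to $+\infty$.

Let $\Theta$ be the fundamental solution of $\mathcal P$ supported in $(-\infty,0]$. It is a convolution of one-sided exponentials, so $\Theta\geq0$. Cut off $\Theta(\cdot-t-1)$ on $[t-1,t]$ and test \eqref{ode} against the result. This gives $V(t+1)\geq-C\max_{[t-1,t]}|V|$, i.e. $a(t+1)\leq Ca(t)$ for large $t$.

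Assume now that (i) fails. Then there are $t_l\to\infty$ such that $|V|\leq Ce^{t_l}$ on $[-t_l,t_l]$. Let $G>0$ be the even, decaying fundamental solution of $\prod_{j=1}^{m-1}(4j^2-\partial_t^2)$. At infinity, $G$ and its derivatives are $O(e^{-2|t|})$. Test \eqref{ode} against $G(t-\cdot)$, cut off near $\pm t_l$. The errors are $O(e^{-t_l})$, and by monotone convergence
$$(-1)^{m-1}V''=G*w>0.$$
Since $V'(-\infty)=1$ and $V(+\infty)=-\infty$, the number $m$ must be even. So $a$ is convex, and
$$1+a'(t)=\int_{-\infty}^tG*w\,ds\geq c\int_{-\infty}^tw\,ds=c\int_{B_{e^t}}\mu\,dx.$$
This is (ii). In both cases $a(t)\geq ct$ for large $t$.
\end{proof}

For large $t$ we rescale:
$$v_t(x):=u(e^tx)+t,\qquad\nu_t:=\Delta^mv_t\geq e^{nv_t},\qquad I(t):=\int_{B_1}e^{v_t}dx.$$
A change of variables on each annulus $B_{e^l}\bs B_{e^{l-1}}$ shows that \eqref{rays} follows from
\begin{equation}\label{sum}
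\sum_{l\in\mathbb N}I(l)<+\infty.
\end{equation}
The average of $v_t$ over $\partial B_r$ is $V(t+\log r)-\log r$. Fix $R\geq1$. Testing $\nu_t$ against a radial cut-off function and using Lemma \ref{mean}, we get the first of the following estimates:
\begin{equation}\label{basic}
\begin{aligned}
\int_{B_R}\nu_t\,dx&\leq C_Ra(t),&\qquad\int_{B_R}v_t^+dx&\leq C_R\log a(t),\\
\int_{B_R}|v_t|\,dx&\leq C_Ra(t),&\int_{B_1}v_t^-dx&\geq ca(t).
\end{aligned}
\end{equation}
The second follows from the first by Jensen's inequality. The last two follow from the second, the formula for the averages and Lemma \ref{mean}.

\begin{lemma}\label{power} Let $\delta:=\frac1{2n(n-2)}$. Then $I(t)\leq Ca(t)^{-\delta}$ for large $t$.
\end{lemma}

\begin{proof} Write $v=v_t$ and $a=a(t)$. By \eqref{basic} and interior estimates for $\Delta^m$ with right-hand side in $L^1$,
\begin{equation}\label{W}
\|v\|_{W^{n-1,1}(B_1)}\leq Ca.
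\end{equation}
For $x\in B_1$ the ball $B_2(x)$ contains $B_1$, so \eqref{basic} gives $\int_{B_2(x)}v\,dy\leq-ca$. On the other hand $\Delta^mv\geq0$, so Pizzetti's formula (see \cite{mar}) gives
$$\int_{B_2(x)}v\,dy\geq\sum_{j=0}^{m-1}c_j\Delta^jv(x)$$
with dimensional constants $c_j>0$. Consequently there are $c_0>0$ and a finite set of unit vectors, both independent of $t$, with the following property. At each $x\in B_1$ we have
\begin{equation}\label{nondeg}
|\partial_e^jv(x)|\geq2c_0a\quad\textrm{for some $e$ in this set and some }0\leq j\leq n-2.
\end{equation}

Put $\lambda:=2\log a$ and $S:=\{x\in B_1:|v(x)|\leq\lambda\}$. For large $t$, \eqref{nondeg} cannot hold with $j=0$ on $S$. Fix $e$ and $j\geq1$, and let $\ell$ be a chord of $B_1$ parallel to $e$. The points of $\ell$ where $|\partial^j_ev|\geq2c_0a$ are covered by at most
$$1+\frac1{c_0a}\int_\ell|\partial_e^{j+1}v|\,ds$$
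intervals on which $|\partial_e^jv|>c_0a$. By van der Corput's sublevel set estimate \cite[Section 2]{CCW}, each such interval meets $S$ in a set of measure at most $C(\lambda/a)^{1/j}$. Integrating over all chords and using \eqref{W}, we obtain
$$|S|\leq C(\lambda/a)^{1/(n-2)}.$$

We now split $B_1$ into $\{v<-\lambda\}$, $\{v>\lambda\}$ and $S$. Recalling that $\int_{B_1}e^{nv}dx\leq Ca$ and using H\"older's inequality on $S$, we conclude that
$$I(t)\leq Ce^{-\lambda}+Cae^{-(n-1)\lambda}+Ca^{\frac1n}|S|^{\frac{n-1}n}\leq Ca^{-2}+C\lambda\, a^{-\frac1{n(n-2)}}\leq Ca^{-\delta}.$$
\end{proof}

\noindent\emph{Proof of Theorem \ref{rigid}.} In case (i) of Lemma \ref{mean}, \eqref{sum} follows at once from Lemma \ref{power}. So we assume (ii). For a large integer $l$ let $T=T(l):=a(l)^{\delta/2}$. We call $l$ \emph{fast} if $a(l+T)>2a(l)$, and \emph{slow} otherwise.

A fast $l$ with $2^j\leq a(l)<2^{j+1}$ lies within distance $2^{(j+1)\delta/2}$ of the point where $a$ reaches $2^{j+1}$. There are at most $C2^{j\delta/2}$ such integers. By Lemma \ref{power},
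$$\sum_{l\textrm{ fast}}I(l)\leq C\sum_j2^{j\delta/2}\,2^{-j\delta}<+\infty.$$

Now let $l$ be slow, and write $v=v_l$, $\nu=\nu_l$, $a=a(l)$ and $R:=e^{T/2}$. By convexity $a'(l+T/2)\leq4a/T$, so (ii) gives
$$\int_{B_R}\nu\,dx\leq\frac{Ca}T.$$
Decompose $v=p+h$, where
$$p(x):=c_n\int_{B_R}\log|x-y|\,\nu(y)dy$$
and the real constant $c_n$ is chosen so that $\Delta^mh=0$ in $B_R$. The average of $|p|$ over $B_R$ is at most $C(a/T)\log R\leq Ca$. The average of $|v|$ over $B_R$ is also at most $Ca$, by \eqref{basic} and the identity $v(Rx)=v_{l+T/2}(x)-T/2$. Interior estimates for polyharmonic functions then give
$$|\nabla h|\leq Ca/R\leq Ca/T\quad\textrm{in }B_1.$$

For each $s<\infty$, the function $\log|\cdot-y|$ minus its average over $B_1$ is bounded in $L^s(B_1)$, uniformly in $y\in\R{n}$. Denoting by $v_{B_1}$ the average of $v$ over $B_1$, we deduce from Minkowski's inequality that
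$$\|v-v_{B_1}\|_{L^s(B_1)}\leq C_s\frac aT.$$
By \eqref{basic} we have $v_{B_1}\leq-2c_1a$ for some $c_1>0$. Hence the set $B_1\cap\{v>-c_1a\}$ has measure at most $C_sT^{-s}$. By H\"older's inequality,
$$I(l)\leq Ce^{-c_1a}+C_sa^{\frac1n}T^{-s\frac{n-1}n}\leq Ca^{-2},$$
once $s$ is fixed large enough. Since $a(l)\geq cl$, the sum of $I(l)$ over the slow integers converges as well. This proves \eqref{sum} and hence \eqref{rays}. In polar coordinates, \eqref{rays} gives $\int_1^\infty e^{u(r\theta)}dr<\infty$ for almost every $\theta\in S^{n-1}$. \hfill$\square$

\section{Open questions}\label{secopen}

On $\R{2m}$, $m\geq 2$, problem \eqref{eq0}-\eqref{compl} is solvable for $Q=0$ and not solvable for $(-1)^mQ>0$. One case is left.

\begin{open} Can the inequality of Theorem \ref{sign}, with $f$ a positive constant, be replaced by an equality? In particular, is there a complete conformal metric on $\R{4}$ with $Q\equiv-6$, or on $\R{6}$ with $Q\equiv120$?
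\end{open}
By \cite{mar,mar2}, such a metric on $\R{2m}$ would have infinite volume. Our argument uses the inequality in an essential way in Lemma \ref{lower}. One would need a Runge theorem for the non-linear equation in its place.

\begin{open} Which conformal classes on open manifolds contain a complete metric with $(-1)^mQ\geq1$?
\end{open}
The ball does and $\R{2m}$ does not. For $m=1$ the answer is given by the uniformization theorem.

\begin{open} When can the metric of Theorem \ref{flat}, with $f\equiv0$, be chosen to have finite volume, or scalar curvature bounded from below?
\end{open}
On $\R{2m}$ finite volume is impossible, by \cite[Theorem 3]{mar2}. Our construction gives no control of the scalar curvature.

\begin{thebibliography}{99}
\small
\bibitem{BPS} R. G. Bettiol, P. Piccione, Y. Sire, \emph{Nonuniqueness of conformal metrics with constant $Q$-curvature}, Int. Math. Res. Not. (2021); arXiv:1806.01373.
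\bibitem{bra} T. Branson, \emph{Sharp inequalities, the functional determinant, and the complementary series}, Trans. Amer. Math. Soc. 347 (1995).
\bibitem{bre} S. Brendle, \emph{Global existence and convergence for a higher order flow in conformal geometry}, Ann. of Math. 158 (2003).
\bibitem{CCW} A. Carbery, M. Christ, J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999).
\bibitem{CQY1} S.-Y. A. Chang, J. Qing, P. Yang, \emph{On the Chern--Gauss--Bonnet integral for conformal metrics on $\R{4}$}, Duke Math. J. 103 (2000).
\bibitem{CQY2} S.-Y. A. Chang, J. Qing, P. Yang, \emph{Compactification of a class of conformally flat $4$-manifold}, Invent. Math. 142 (2000).
\bibitem{CY} S.-Y. A. Chang, P. Yang, \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. 142 (1995).
\bibitem{DM} Z. Djadli, A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. 168 (2008).
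\bibitem{glo} J. Globevnik, \emph{A complete complex hypersurface in the ball of $\mathbb C^N$}, Ann. of Math. 182 (2015).
\bibitem{GJMS} C. R. Graham, R. Jenne, L. Mason, G. Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. 46 (1992).
\bibitem{GZ} C. R. Graham, M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003).
\bibitem{GW} R. E. Greene, H. Wu, \emph{Embedding of open Riemannian manifolds by harmonic functions}, Ann. Inst. Fourier 25 (1975).
\bibitem{GOR} H.-C. Grunau, M. Ould Ahmedou, W. Reichel, \emph{The Paneitz equation in hyperbolic space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).
\bibitem{hor} L. H\"ormander, \emph{Linear partial differential operators}, Springer, 1963.
\bibitem{HM} A. Hyder, L. Martinazzi, \emph{Conformal metrics on $\R{2m}$ with constant $Q$-curvature, prescribed volume and asymptotic behavior}, Discrete Contin. Dyn. Syst. 35 (2015).
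\bibitem{HS} A. Hyder, Y. Sire, \emph{Singular solutions for the constant $Q$-curvature problem}, J. Funct. Anal. 280 (2021).
\bibitem{jin} Z. Jin, \emph{A counterexample to the Yamabe problem for complete noncompact manifolds}, Lecture Notes in Math. 1306, Springer, 1988.
\bibitem{JX} L. Jorge, F. Xavier, \emph{A complete minimal surface in $\R{3}$ between two parallel planes}, Ann. of Math. 112 (1980).
\bibitem{lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. 9 (1956).
\bibitem{gli} G. Li, \emph{Constant $Q$-curvature metrics near the hyperbolic metric}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).
\bibitem{mli} M. Li, \emph{Obstructions to prescribed $Q$-curvature of complete conformal metrics on $\R{n}$}, preprint (2024).
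\bibitem{lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R{n}$}, Comment. Math. Helv. 73 (1998).
\bibitem{mal} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1956).
\bibitem{mar} L. Martinazzi, \emph{Classification of solutions to the higher order Liouville's equation on $\R{2m}$}, Math. Z. 263 (2009).
\bibitem{mar2} L. Martinazzi, \emph{Conformal metrics on $\R{2m}$ with constant $Q$-curvature}, Rend. Lincei Mat. Appl. 19 (2008).
\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and the absence of solutions of nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{nad} N. Nadirashvili, \emph{Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces}, Invent. Math. 126 (1996).
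\bibitem{ndi} C. B. Ndiaye, \emph{Constant $Q$-curvature metrics in arbitrary dimension}, J. Funct. Anal. 251 (2007).
\bibitem{pli} A. Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}, Comm. Pure Appl. Math. 14 (1961).
\bibitem{sat} D. H. Sattinger, \emph{Conformal metrics in $\R{2}$ with prescribed curvature}, Indiana Univ. Math. J. 22 (1972).
\end{thebibliography}

\end{document}
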